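# The antipode of a set operad, by reversing a product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méndez and Liendo expressed the antipode of the natural Hopf algebra of a set operad as a signed sum over enriched Schröder trees. We derive their formula from the identity

$$\big((1+x_1)\cdots(1+x_N)\big)^{-1}=(1-x_N)\cdots(1-x_1),\qquad\text{valid when all }x_i^2=0 .$$

For suitable gluing operators $x_i$, the first product encodes the coproduct and the second lists the trees.

## 1. The theorem

We use the setting of [ML], but allow any commutative ground ring $\mathbb K$.

**Operads.** Let $M$ be a species with $M[\emptyset]=\emptyset$ and with exactly one structure, called *trivial*, on each one-element set. An *assembly* on a finite set $U$ is a family $a=(a_B)_{B\in\pi}$, where $\pi=\pi(a)$ is a partition of $U$ and $a_B\in M[B]$. We call the $a_B$ its *pieces*. We write $e$ for the assembly on $U$ whose pieces are all trivial.

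A *set operad* structure on $M$ combines an assembly $a$ on $U$ and a *pattern* $p\in M[\pi(a)]$ into a structure $\eta(a,p)\in M[U]$. The product $\eta$ is associative and commutes with relabelling, and the trivial structures are its units. No cancellation law is assumed.

If $b$ is an assembly on the set $\pi(a)$, we may use each piece of $b$ as a pattern. This gives an assembly $a\circ b$ on $U$, whose pieces are

$$\eta\big((a_B)_{B\in P},\,b_P\big),\qquad P\in\pi(b).$$

**The natural Hopf algebra.** Let $H$ be the polynomial algebra over $\mathbb K$ with one variable for each isomorphism type of nontrivial structure. Write $t_m$ for the variable of the type of $m$, put $t_m=1$ when $m$ is trivial, and put $t_a=\prod_B t_{a_B}$. The coproduct and counit are the algebra maps given on generators by

$$\Delta(t_m)=\sum_{\eta(a,p)=m}t_a\otimes t_p,\qquad \varepsilon(t_m)=0 .$$

Give a structure on $n$ labels degree $n-1$. Then $H$ is a connected graded bialgebra, so it has an antipode $S$.

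Multiplying over the pieces of an assembly $c$ gives $\Delta(t_c)=\sum_{a\circ b=c}t_a\otimes t_b$. The defining equation $S*\mathrm{id}=\varepsilon$ therefore reads

$$\sum_{a\circ b=c}S(t_a)\,t_b=\begin{cases}1&\text{if }c=e,\\0&\text{otherwise.}\end{cases}\tag{1}$$

This is the only property of $S$ that we use.

**Forests.** A *Schröder forest* on $U$ is a rooted forest with leaf set $U$ in which every internal vertex has at least two children. Identify each vertex with its set of descendant leaves. A Schröder forest is then the same as a family of subsets of $U$ of size at least two, any two of which are nested or disjoint. These subsets are the internal vertices.

The forest is *enriched* if every internal vertex $v$ carries an $M$-structure $m_v$ on its set of children. The *value* of a leaf is the trivial structure. The value of an internal vertex $v$ is $\eta(a,m_v)$, where $a$ is the assembly of the values of its children. For an enriched forest $F$, let $\widehat\eta(F)$ be the assembly of the values of its roots, and let $\mathrm{Iv}(F)$ be its set of internal vertices.

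**Theorem** (Méndez–Liendo). *For every assembly $c$ on a finite nonempty set $U$,*

$$S(t_c)=\sum_{\widehat\eta(F)=c}(-1)^{|\mathrm{Iv}(F)|}\prod_{v\in \mathrm{Iv}(F)}t_{m_v},\tag{2}$$

*where $F$ runs over the enriched Schröder forests on $U$.*

When $c$ has a single piece, the forests in (2) are trees, and (2) is Theorem 1 of [ML].

## 2. Previous proofs and what is new

The proofs of (2) and its relatives that I know are of two kinds.

**Cancellation in a sum over chains.** One expands $S=\sum_k(\varepsilon-\mathrm{id})^{*k}$, groups the terms by forest, and evaluates an alternating sum over the ways of arranging each forest in levels. Haiman and Schmitt [HS] did this for the Faà di Bruno algebra, and Einziger [E] did it for incidence Hopf algebras. Menous and Patras [MP] did it for right-handed polynomial Hopf algebras, which include $H$ in characteristic zero after exchanging the tensor factors. Celestino and Vargas [CV] apply their method to obtain Schröder tree formulas in noncommutative probability.

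**Recursion at the root.** This is the proof in [ML], and the simplest earlier proof I know. Related arguments appear in [FG] and [AEP]. It has three ingredients:

1. Extend the proposed tree sum to an algebra map $\varphi$. Alternatively, invoke the theorem that $S$ is an algebra map.
2. Remove the root of each tree and interchange the sum over its subtrees with the product. This gives the nonlinear recursion
$$\varphi(t_m)=-\sum_{\substack{\eta(a,p)=m\\ p\text{ nontrivial}}}t_p\prod_B\varphi(t_{a_B}).$$
3. Identify $\varphi$ with $S$, by induction or by uniqueness of convolution inverses.

**What is new.** We treat (1) as a linear system and factor its matrix into factors $1+x$ with $x^2=0$. Reversing the product solves the system. The proof needs no multiplicativity of $S$, no recursion for $S$, no separate uniqueness argument and no cancellation among forests. The formula does not have to be known in advance. All the combinatorics follows from one observation about merging blocks of a partition, statement $(\ast)$ below.

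The root recursion is also short, and I do not claim to use fewer lines. The simplification is that its three ingredients are replaced by the rule for inverting a product.

Two ideas are borrowed. Expanding a product of subtraction operators as a sum over forests is classical in renormalization theory [Z, BZ]. Factoring a zeta matrix into elementary steps is the basis of fast Möbius inversion; see [BHK]. To my knowledge, the factorization (3) of the operadic coproduct and the resulting proof of (2) are new.

## 3. The proof

Let $V$ be the free left $H$-module whose basis is the set of assemblies on $U$.

Suppose that $B\subseteq U$ is a union of at least two blocks of an assembly $a$. To *glue $B$* is to choose a pattern $p$ on the set of these blocks and combine their pieces into one, using $\eta$ and $p$. The other pieces are unchanged. Call the resulting assembly $a^{B,p}$. Define an $H$-linear operator $x_B$ on $V$ by

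$$x_B(a)=\sum_p t_p\,a^{B,p},$$

with $x_B(a)=0$ if $B$ is not a union of at least two blocks of $a$.

Once $B$ has been glued, it stays inside a single block. Any set glued later is a union of at least two blocks. Hence:

$$\textit{If $C$ is glued at any time after $B$, then $C\supsetneq B$ or $C\cap B=\emptyset$.}\tag{$\ast$}$$

In particular $x_B^2=0$. List the subsets of $U$ of size at least two as $B_1,\dots,B_N$, with each set before its proper supersets. Then

$$Z=(1+x_{B_1})\cdots(1+x_{B_N})\qquad\text{has inverse}\qquad Z^{-1}=(1-x_{B_N})\cdots(1-x_{B_1}).$$

We expand both products. In each, the rightmost factor acts first.

**In $Z$, supersets come first.** By $(\ast)$, the sets glued in any term of $Z(a)$ are pairwise disjoint. Gluings of disjoint sets do not affect one another. So a term is exactly a choice of disjoint groups of at least two blocks of $a$, with a pattern on each group. If we give each remaining block the trivial pattern, such a choice is the same as an assembly $b$ on $\pi(a)$. Thus

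$$Z(a)=\sum_b t_b\,(a\circ b).\tag{3}$$

**In $Z^{-1}$, subsets come first.** By $(\ast)$, the sets glued in any term of $Z^{-1}(e)$ are the internal vertices of a Schröder forest. Conversely, take any Schröder forest and glue its internal vertices in the listed order. When the turn of $v$ comes, its internal descendants have been glued and its ancestors have not. So the current blocks meeting $v$ are exactly its children. Gluing $v$ therefore means choosing an enrichment $m_v$, and the new piece is by definition the value of $v$. Thus each enriched forest occurs exactly once:

$$Z^{-1}(e)=\sum_F\Big(\prod_{v\in\mathrm{Iv}(F)}(-t_{m_v})\Big)\,\widehat\eta(F).\tag{4}$$

By (3), the equations (1) say that $Z\big(\sum_a S(t_a)\,a\big)=e$. Hence

$$\sum_a S(t_a)\,a=Z^{-1}(e).$$

Taking the coefficient of $c$ and using (4) gives (2). ∎

## 4. An example and two remarks

**Example.** Let $M$ have one structure on each nonempty set. Then $H=\mathbb K[t_2,t_3,\dots]$ is the Faà di Bruno algebra, and assemblies are set partitions. Take $U=\{1,2,3\}$ and put $y=[12|3]+[13|2]+[23|1]$. Any two of the two-element subsets overlap, so by $(\ast)$,

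$$Z^{-1}(e)=(1-x_{123})(e-t_2\,y)=e-t_2\,y+(3t_2^2-t_3)\,[123].$$

We read off $S(t_2)=-t_2$ and $S(t_3)=3t_2^2-t_3$.

**The root recursion is not hidden in the proof.** In the definition of $x_B$, replace $t_p$ by an arbitrary weight $w(a,B,p)$, which may depend on the pieces of $a$ outside $B$. Statement $(\ast)$ is unaffected. So $Z$ is still a weighted sum over disjoint gluings, and $Z^{-1}(e)$ is still a signed weighted sum over forests. In this generality the weight of a tree does not factor over its subtrees, and ingredients 1 and 2 of the root recursion are unavailable.

**The same proof covers the noncommutative case.** Let $M$ be a nonsymmetric set operad, with the same hypotheses in arities $0$ and $1$. Take $U=\{1,\dots,n\}$ and allow only intervals as blocks. Let the variables $t_m$ be noncommuting, read the product $t_a$ from left to right, and define $\Delta$ as before.

List the intervals $B_1,\dots,B_N$ by decreasing left endpoint, breaking ties by increasing length. Each interval still precedes its proper supersets. Since the $x_B$ are left $H$-linear, weights multiply in the order in which the gluings are performed. The operator $Z$ glues disjoint intervals from left to right, so (3) still holds. The proof then gives (2) for planar forests, with the factors $t_{m_v}$ in the order of the list. Formulas of this kind for the free Faà di Bruno algebra are due to Anshelevich, Effros and Popa [AEP].
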